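# A short proof that pseudo-TI schemes of large index are separable TI-schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Ponomarenko proved that every pseudo-TI scheme of valency $k$ and index greater than $1+6k^2(k-1)$ is a separable TI-scheme. We give a short proof from the definitions, in which the required isomorphism is found as a clique in a product graph. The proof shows that every coherent configuration with $n$ points, maximal valency $k$ and indistinguishing number $c$ is schurian and separable if $n>(2k-1)kc$. The best previous condition of this kind was $n>3(k-1)kc$.

## 1. Introduction

### 1.1. Definitions

A *coherent configuration* $\mathcal X=(\Omega,S)$ consists of a set $\Omega$ of $n\ge1$ points and a partition $S$ of $\Omega\times\Omega$ into classes, which we call *colours*. The colour of $(x,y)$ is denoted by $r(x,y)$. The axioms are that the diagonal is a union of colours, that the transpose $s^*$ of a colour $s$ is a colour, and that the *intersection number*
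$$c_{st}^u=|\{z:\ r(x,z)=s,\ r(z,y)=t\}|$$
is the same for all pairs $(x,y)$ of colour $u$. The *rank* of $\mathcal X$ is $|S|$. If the diagonal is a single colour, $\mathcal X$ is a *scheme*.

All nonempty sets $\{y: r(x,y)=s\}$ with a given $s$ have the same size, the *valency* of $s$. We say that a point $z$ *confuses* $x$ and $y$ if $r(z,x)=r(z,y)$. Throughout the paper:

- $k$ is the maximal valency;
- $c$ is the *indistinguishing number*, the largest number of points that confuse two given distinct points ($c=0$ if $n=1$).

Let $\operatorname{Aut}(\mathcal X)$ be the group of permutations of $\Omega$ preserving every colour. If it is transitive on every colour, $\mathcal X$ is *schurian*. An *algebraic isomorphism* from $\mathcal X$ to a coherent configuration $\mathcal X'=(\Omega',S')$ is a bijection $S\to S'$ preserving all intersection numbers. If every algebraic isomorphism from $\mathcal X$ is induced by a bijection of the point sets, $\mathcal X$ is *separable*.

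A subgroup $H\le G$ is a *TI-subgroup* if $H\cap H^g\in\{H,1\}$ for all $g\in G$. A *TI-scheme* is a scheme whose colours are the orbits on pairs of a transitive group whose point stabilizer is a TI-subgroup. A *pseudo-TI scheme of valency $k$* is a scheme in which every valency is $1$ or $k$ and $c\le mk$, where $m$ is the number of colours of valency $1$. Its *index* is $n/m$.

### 1.2. Previous results

**Theorem CP** (Chen and Ponomarenko [3, Theorems 1.2 and 1.3]). *Let $\mathcal X$ be a pseudo-TI scheme of valency $k$.*

1. *If $n/m>1+6k^2(k-1)$, then $\mathcal X$ is a separable TI-scheme.*
2. *If $|S|>m+6c(k-1)$, then $\mathcal X$ is schurian and separable.*

This extended and sharpened a theorem of Muzychuk and Ponomarenko on pseudocyclic schemes [8]. The proof in [3] develops a theory of matching configurations, determines the one-point extension of $\mathcal X$, lifts algebraic isomorphisms to that extension, and applies the theory of 1-regular configurations.

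Two later papers streamlined the argument. Hirasaka, Kim and Ponomarenko [5] proved that saturated Desarguesian two-valenced schemes are schurian and separable. Ponomarenko [9, Theorems 4.1 and 5.1], using couples of triangles and their extensions, proved that an arbitrary coherent configuration is separable if
$$n>3(k-1)kc.$$
Both papers define the isomorphism in stages and verify it by an analysis of four cases. To my knowledge these are the simplest earlier arguments, and the bound in [9] is the best earlier bound.

### 1.3. What is new

The main contribution is the short proof, in Sections 2 and 3, of the following theorem. It uses no outside results.

**Theorem 1.** *Let $\mathcal X$ be a coherent configuration with*
$$n>(2k-1)kc. \tag{1}$$
*Then $\mathcal X$ is schurian and separable, and every point stabilizer in $\operatorname{Aut}(\mathcal X)$ has order at most $k$.*

**Corollary 2.** *A pseudo-TI scheme of valency $k$ is a separable TI-scheme if*
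$$n/m>(2k-1)k^2\qquad\text{or}\qquad |S|\ge m+(2k-1)c.$$

We have $2k-1\le3(k-1)$ for $k\ge2$, with strict inequality for $k\ge3$. For $k=1$ we have $c=0$, and the two bounds on the index coincide. So Corollary 2 contains both parts of Theorem CP, and (1) improves the bound of [9] for all $k\ge3$.

The proof needs no point extensions, no saturation or Desargues conditions, and no case analysis. They are replaced by one observation: in the product graph of $\mathcal X$ and $\mathcal X'$, non-adjacent vertices have common neighbours over at most $kc$ points (Lemma 4(iii)). This first produces a large partial isomorphism. The pigeonhole principle then extends it to all points.

Several ingredients have precedents. Isomorphisms are classically viewed as cliques in a product graph; see Kozen [6]. For symmetric pseudocyclic schemes, our graph is a known source of strongly regular graphs [1, §12.7]. Building large cliques from a bound on the common neighbours of non-adjacent vertices is in the spirit of Bruck [2] and Metsch [7]. The way $c$ enters our two lemmas is adapted from the counts in [3, §5], and the idea of starting from the images of two points is used in [5, 9].

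## 2. Two lemmas

Put $d=kc$, so that (1) reads $n>(2k-1)d$.

We say that a pair of points $(a,q)$ *pins* a point $x$ if no point $y\ne x$ satisfies both $r(a,y)=r(a,x)$ and $r(q,y)=r(q,x)$.

**Lemma 3.** *Assume (1). For any points $a,b$ there is a point $q$ such that $(a,q)$ pins more than $kd$ points, one of which is $b$.*

*Proof.* Put $e=(k-1)c$. Since $k(k-1)\ge2(k-1)$ for every positive integer $k$, we have
$$n>kd+(k-1)d\ge kd+2e.$$

Fix a point $x$. At most $k-1$ points $y\neq x$ satisfy $r(a,y)=r(a,x)$, and each of them is confused with $x$ by at most $c$ points. Hence there are at most $e$ points $q$ for which $(a,q)$ fails to pin $x$.

Thus there are at most $ne$ failing pairs $(q,x)$ in total, and at least $n-e>n/2$ choices of $q$ for which $b$ is pinned. One of these choices occurs in at most $2e$ failing pairs. For this $q$, the pair $(a,q)$ pins at least $n-2e>kd$ points. ∎

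Now fix an algebraic isomorphism from $\mathcal X$ to $\mathcal X'=(\Omega',S')$. We use it to identify $S'$ with $S$, and write $r$ for both colourings. The following data are determined by the intersection numbers, and so agree in the two configurations.

- *Diagonal colours:* $s$ lies in the diagonal if and only if $c_{st}^u=0$ whenever $t\ne u$.
- *Transposes and valencies:* $t=s^*$ if and only if $c_{st}^u>0$ for some diagonal colour $u$, and this number is then the valency of $s$.
- *The number of points:* it equals $\sum_{s,t}c_{st}^u$ for any $u$.

Define the *product graph* on the vertex set $\Omega\times\Omega'$ by
$$(x,x')\sim(y,y')\iff r(x,y)=r(x',y').$$
Adjacency is symmetric. Loops are allowed, and when we speak of two vertices they may coincide. We say that the vertex $(x,x')$ lies *over* the point $x$.

**Lemma 4.** *The product graph has the following properties.*

(i) *Two adjacent vertices have a common neighbour over every point.*

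(ii) *A vertex has at most $k$ neighbours over each point.*

(iii) *Two non-adjacent vertices have common neighbours over at most $d$ points.*

*Proof.* (i) Let $r(x,y)=r(x',y')$ and $z\in\Omega$. Since the intersection numbers agree, there is a point $z'\in\Omega'$ with $r(x',z')=r(x,z)$ and $r(z',y')=r(z,y)$. Then $(z,z')$ is a common neighbour of $(x,x')$ and $(y,y')$.

(ii) All valencies of $\mathcal X'$ are at most $k$.

(iii) Let $(x,x')\not\sim(y,y')$, so that $t:=r(x',y')$ differs from $r(x,y)$. Let $(z,z')$ be a common neighbour. Since $r(x,z)=r(x',z')$, we can copy the triangle $x',y',z'$ into $\mathcal X$ on the base $(x,z)$, as in (i). This gives a point $w\in\Omega$ with
$$r(x,w)=t,\qquad r(w,z)=r(y',z')=r(y,z).$$
Thus $w\ne y$, and $z$ confuses $w$ and $y$. There are at most $k$ points $w$ with $r(x,w)=t$, and each accounts for at most $c$ points $z$. ∎

## 3. Proof of Theorem 1

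Keep the notation of Section 2, and let $A=(a,a')$ and $B=(b,b')$ be any two adjacent vertices. We shall construct a bijection $\sigma:\Omega\to\Omega'$ with
$$\sigma(a)=a',\qquad \sigma(b)=b',\qquad r(\sigma(x),\sigma(y))=r(x,y)\quad\text{for all }x,y\in\Omega. \tag{2}$$
This proves separability. Applied to the identity algebraic isomorphism of $\mathcal X$, it also proves schurity. Below, (i)–(iii) refer to Lemma 4.

Choose $q$ as in Lemma 3, and let $D$ be the set of points pinned by $(a,q)$. Thus $b\in D$ and $|D|>kd$. By (i), choose a common neighbour $Q$ of $A$ and $B$ over $q$. Again by (i), choose for every $z\in\Omega$ a common neighbour $f(z)$ of $A$ and $Q$ over $z$.

The number of common neighbours of $A$ and $Q$ over $x$ is the intersection number $c_{r(a,x)\,r(x,q)}^{r(a,q)}$, which equals $1$ when $x\in D$. So for $x\in D$, the vertex $f(x)$ is the only one. In particular, $f(b)=B$.

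**Step 1: any two vertices of $K=f(D)$ are adjacent.**

Fix $x\in D$, and let $\mathcal W$ be the set of neighbours of $A$ over $x$ other than $f(x)$. By (ii), $|\mathcal W|\le k-1$. By the uniqueness of $f(x)$, no vertex of $\mathcal W$ is adjacent to $Q$.

Suppose that $z\in\Omega$ and $f(z)\not\sim f(x)$. By (i), $A$ and $f(z)$ have a common neighbour over $x$, and it must belong to $\mathcal W$. So $f(z)$ is a common neighbour of $Q$ and a vertex of $\mathcal W$. By (iii), this happens for at most $(k-1)d$ points $z$.

Consequently, for any $x,y\in D$, the vertex $f(z)$ is adjacent to both $f(x)$ and $f(y)$ for at least
$$n-2(k-1)d>d$$
points $z$. By (iii), $f(x)\sim f(y)$.

**Step 2: extension to all points.**

Let $x\in\Omega$. Every vertex of $K$ is adjacent to $A$, and hence, by (i), to one of the at most $k$ neighbours of $A$ over $x$. Since $|K|>kd$, one of these neighbours is adjacent to more than $d$ vertices of $K$. Call it $g(x)=(x,\sigma(x))$.

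The vertices of $K$ lie over distinct points. So by Step 1, $g(x)$ and any given vertex of $K$ have common neighbours over more than $d$ points. By (iii), $g(x)$ is adjacent to all of $K$.

For any $x,y\in\Omega$, all vertices of $K$ are therefore common neighbours of $g(x)$ and $g(y)$. By (iii) once more, $g(x)\sim g(y)$, that is,
$$r(\sigma(x),\sigma(y))=r(x,y).$$

The diagonal colours of $\mathcal X$ and $\mathcal X'$ agree, so $\sigma$ is injective. It is bijective because $|\Omega'|=|\Omega|$. The agreement of diagonal colours also shows that adjacent vertices over the same point are equal. Since $g(a)\sim A$ by construction, and $g(b)\sim B$ because $B\in K$, we get $\sigma(a)=a'$ and $\sigma(b)=b'$. This proves (2).

**The stabilizer.** Let $G=\operatorname{Aut}(\mathcal X)$ and $a\in\Omega$, and take $q$ and $D$ as above, say with $b=a$. If $h\in G$ moves a point $x$, then every fixed point of $h$ confuses $x$ and $h(x)$. So a non-identity automorphism fixes at most $c$ points.

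An automorphism fixing $a$ and $q$ fixes every point of $D$, and $|D|>kd\ge c$. It is therefore the identity. Hence $|G_a|$ is the length of the $G_a$-orbit of $q$. This orbit lies in $\{y:r(a,y)=r(a,q)\}$, so $|G_a|\le k$. ∎

## 4. Consequences

*Proof of Corollary 2.* If $n/m>(2k-1)k^2$, then (1) follows from $c\le mk$. If $|S|\ge m+(2k-1)c$, then (1) follows from $n=m+k(|S|-m)$ and $m\ge1$. In either case, Theorem 1 shows that $\mathcal X$ is separable and schurian.

Thus $G=\operatorname{Aut}(\mathcal X)$ is transitive, and for any points $a,x$ the index of $G_a\cap G_x$ in $G_a$ is the valency of $r(a,x)$, which is $1$ or $k$. Since $|G_a|\le k$, the intersection is $G_a$ or $1$. The groups $G_x$ are exactly the conjugates of $G_a$, so $G_a$ is a TI-subgroup. ∎

This completes the proof of Theorem CP.

The two applications in [3, Corollaries 1.4 and 1.5] also improve. For these we use the same two published facts as [3]. First, a scheme is pseudocyclic of valency $k$ if and only if every non-diagonal colour has valency $k$ and any two distinct points are confused by exactly $k-1$ points [8]. Second, every scheme with a prime number of points is pseudocyclic [4].

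**Corollary 5.**

1. *A pseudocyclic scheme of valency $k>1$ and rank greater than $(2k-1)(k-1)$ is separable and is the scheme of a Frobenius group.*
2. *A scheme of valency $k$ with a prime number $p$ of points is schurian and separable if $p>k(k-1)(2k-1)$.*

*Proof.* In part 1 we have $m=1$ and $c=k-1$, so Corollary 2 applies. Its proof shows that $|G_a|=k>1$ and $G_a\cap G_x=1$ for all $x\ne a$. Hence $G$ is a Frobenius group. Part 2 is Theorem 1 with $c=k-1$. ∎

The corresponding thresholds in [3] are $1+6(k-1)^2$ and $1+6k(k-1)^2$.

We do not claim that (1) is optimal. However, the factor $2k-1$ cannot simply be omitted. The scheme of a non-Desarguesian affine plane of order $k+1$ is pseudocyclic of valency $k$ and is not schurian [8], although it has $n=(k+1)^2>kc$.
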